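# The classification of derived-discrete dg algebras and of discrete algebraic triangulated categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over an algebraically closed field, we classify the discrete algebraic triangulated categories that have a bounded length heart with finitely many simple objects. Each connected one comes from a Dynkin quiver or a graded cycle. As a consequence, we classify all derived-discrete locally finite connective dg algebras up to derived Morita equivalence. The classification was previously known for zero differential.

## 1. Introduction

Let $k$ be an algebraically closed field. Following Broomhead, Pauksztello and Ploog [BPP], a Hom-finite triangulated category with a bounded heart $\mathcal H$ is *discrete* if only finitely many objects $X$, up to isomorphism, have prescribed classes $[H^iX]\in K_0(\mathcal H)$. It is *cone finite* if the morphisms between any two fixed objects have only finitely many cones.

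Let $A$ be a dg algebra that is connective ($H^{>0}A=0$) and locally finite ($\dim H^iA<\infty$). It is *derived-discrete* if the category $\operatorname{pvd}A$ of dg modules with finite-dimensional total cohomology is discrete.

**Known results.** Vossieck [V] classified the derived-discrete finite-dimensional algebras, and Bobiński, Geiß and Skowroński [BGS] found their derived equivalence classes. General properties of discrete categories are established in [BPP, AMY, YY]. Graded gentle one-cycle algebras were studied by Kalck and Yang [KaY], and acyclic graded path algebras by Fushimi [F1].

The strongest classification I know is due to Fushimi and Xing [FX]. A connected, locally finite, non-positively graded algebra *with zero differential* is derived-discrete if and only if it is graded Morita equivalent to a piecewise hereditary algebra of Dynkin type, or is a graded gentle one-cycle algebra violating the graded clock condition. Their proof uses the covering defined by the grading. A general dg algebra has no such covering.

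**New results.** A *graded cycle* is a finite graded quiver $Q$ whose underlying graph is a cycle, possibly a loop. Its *degree* $w$ is the sum of the degrees of the arrows pointing one way minus the sum for the other way. For an oriented cycle, $w$ is the sum of all degrees. Let $\operatorname{nil}kQ\subseteq\operatorname{per}kQ$ be the thick subcategory generated by the vertex simples. Call the following categories *standard*:

- (I) $\operatorname{per}kQ$, for $Q$ Dynkin;
- (II) $\operatorname{per}kQ$, for $Q$ a non-oriented graded cycle with $w\ne0$;
- (III) $\operatorname{per}kQ$, for $Q$ an oriented graded cycle with $w>0$;
- (IV) $\operatorname{nil}kQ$, for $Q$ an oriented graded cycle with $w\le0$.

**Theorem A.** *Let $\mathcal D\neq0$ be a connected Hom-finite algebraic triangulated $k$-category with a bounded t-structure whose heart is a length category with finitely many simples. The following are equivalent.*

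1. *$\mathcal D$ is discrete.*
2. *$\mathcal D$ is cone finite.*
3. *The morphisms between any two fixed objects have fewer than $|k|$ cones up to isomorphism.*
4. *$\mathcal D$ is equivalent to a standard category.*

*Every standard category satisfies the hypotheses. The equivalence in (4) lifts to any dg enhancement. If $k$ is uncountable, the conditions hold exactly when $\mathcal D$ has countably many isomorphism classes of objects.*

**Theorem B.** *Let $A$ be a locally finite connective dg algebra with $\operatorname{per}A$ nonzero and connected. The following are equivalent.*

1. *$A$ is derived-discrete.*
2. *$\operatorname{per}A$ is cone finite.*
3. *$A$ is derived Morita equivalent to one of the following graded algebras with zero differential:*
   - *$kQ$, with $Q$ Dynkin, a non-oriented cycle with $w\neq0$, or an oriented cycle with $w<0$;*
   - *$kQ/(\text{paths of length }2)$, with $Q$ an oriented cycle with $n$ arrows and $w<n$.*

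No formality, smoothness or properness is assumed.

**Method.** The guiding idea comes from [FX]: long windows of a discrete category contain far-apart, semi-orthogonal copies of shorter ones, and this excludes branching. We first apply it with windows of the t-structure in place of windows of a grading (§§3–5). This determines the graded endomorphism algebras of simple objects. A descent by mutation then produces an exceptional object (§§6–7). Removing it creates the missing covering, to which the window argument of [FX] applies (§8). The classification theorems of [V] and [FX] are not used.

## 2. Conventions and standard facts

Write $\operatorname{Hom}^*(X,Y)=\bigoplus_i\operatorname{Hom}(X,Y[i])$, and $\operatorname{fib}f=\operatorname{cone}(f)[-1]$. An object $S$ is *exceptional* if $\operatorname{End}^*S=k$. It is *spherelike of degree $d$* if $\operatorname{End}^*S=k[y]/y^2$ with $|y|=d$. We fix a dg enhancement and use dg Morita theory [K] freely. All equivalences below are dg equivalences.

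A *simple-minded collection* (SMC) is a finite set of generators $S_i$ with $\operatorname{Hom}^{<0}(S_i,S_j)=0$ and $\operatorname{Hom}(S_i,S_j)=\delta_{ij}k$. SMCs are exactly the sets of simples of hearts as in Theorem A. Their common size is the *rank*. A Hom-finite category with an SMC is Krull–Schmidt, and its spaces $\operatorname{Hom}^*$ are bounded below. We use the following facts (see [KoY], and [CR] for quotients).

**(S1)** A subset of an SMC is an SMC of the thick subcategory it generates. The other members form an SMC of the Verdier quotient.

**(S2)** Let $\mathcal S_1,\mathcal S_2$ be SMCs of thick subcategories that together generate. If $\operatorname{Hom}^*(\mathcal S_2,\mathcal S_1)=0$ and $\operatorname{Hom}^*(\mathcal S_1,\mathcal S_2)$ is bounded below, then $\mathcal S_1[N]\cup\mathcal S_2$ is an SMC for $N\gg0$.

**(S3)** Suppose a member $S$ has $\operatorname{Hom}^1(S,S)=0$. Replacing $S$ by $S[1]$, and every other member $S'$ by $\operatorname{fib}(S'\to\operatorname{Hom}^1(S',S)^*\otimes S[1])$, gives an SMC. There is a dual mutation.

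We also use these facts about graded quivers (compare [KYZ, KaY]).

**(H1)** Every dg $kQ$-module is isomorphic in the derived category to its cohomology, a graded representation. Morphisms are sums of module maps and $\operatorname{Ext}^1$-classes.

**(H2)** For a cycle, the finite-dimensional graded representations are sums of push-downs of interval modules on the universal cover. Here we assume $w\ne0$, or that the cycle is oriented and the representation nilpotent.

**(H3)** For an oriented cycle, dg modules over $\operatorname{nil}kQ$ are represented by locally nilpotent graded representations. Those with finite-dimensional total cohomology on each object correspond to representations with finite-dimensional socle. These are finite sums of uniserial modules of finite or infinite length.

**(H4)** If $\operatorname{End}^*S=k[y]$, then $\operatorname{thick}S\simeq\operatorname{per}k[y]$. If $S$ is spherelike of degree $d\geq1$, then $\operatorname{thick}S\simeq\operatorname{nil}k[a]$ with $|a|=1-d$.

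*Few* means fewer than $|k|$. An irreducible variety is not a union of few proper closed subsets, so an algebraic group acting on it with few orbits has a dense orbit.

**In §§3–8, $\mathcal D$ is Hom-finite and algebraic, has an SMC, and satisfies condition (3) of Theorem A.** Condition (3) passes to thick subcategories and to the opposite category.

## 3. Counting orbits

The first lemma is a variant of a familiar orbit argument; compare [JSZ].

**Lemma 1.** *Suppose $\operatorname{Hom}(Y,X[1])=0$. Then $\operatorname{Aut}X\times\operatorname{Aut}Y$ has few orbits on $\operatorname{Hom}(X,Y)$, and hence on each bimodule subquotient $W$. If $W\ne0$ and the actions factor through quotient algebras $R$ of $\operatorname{End}X$ and $R'$ of $\operatorname{End}Y$, then*
$$\dim W<\dim R+\dim R'.$$

*Proof.* For $f:X\to Y$, the map $Y\to\operatorname{cone}f$ is a right $\operatorname{add}Y$-approximation. By Krull–Schmidt, two such approximations of one object, both with source $Y$, differ by an automorphism of $Y$. Completing to an isomorphism of triangles shows that maps with isomorphic cones lie in one orbit. The inequality follows because there is a dense orbit and the diagonal scalars act trivially. ∎

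**Lemma 2.** *Let $S,S'$ be members of an SMC, possibly equal. Then $\dim\operatorname{Hom}^m(S,S')\le1$ for all $m$. Moreover $\operatorname{Hom}^*(S,S')$ is graded noetherian over each of $\operatorname{End}^*S$ and $\operatorname{End}^*S'$.*

*Proof.* For $m\ge1$, Lemma 1 gives the bound unless $m=1$ and $S=S'$. In that case it holds because the middle term of a nonsplit self-extension determines its class up to a scalar.

Let $N$ be a graded $\operatorname{End}^*S'$-submodule in degrees $\ge2$. Suppose $N/(\operatorname{End}^{>0}S')N$ is nonzero in four degrees $m_i$. Then $\operatorname{Hom}(S^2,\bigoplus_iS'[m_i])$ has an 8-dimensional subquotient with $R=M_2(k)$ and $R'=k^4$, contradicting Lemma 1. So $N$ is finitely generated. The other side is dual. ∎

**Lemma 3.** *Let $\mathcal B\simeq\operatorname{nil}k[a]$ be a thick subcategory, let $Z\in\mathcal D$, and let the locally nilpotent module $N$ represent $\mathbf R\!\operatorname{Hom}(-,Z)|_{\mathcal B}$. If $a^3N\ne0$, then there is $B\in\mathcal B$ such that $\operatorname{Aut}B\times\operatorname{Aut}Z^2$ has $|k|$ orbits on $\operatorname{Hom}(B,Z^2)$. If $|a|=0$ and $a^3N^0\neq0$, then $B$ can be chosen in degree $0$.*

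*Proof.* Choose a graded cyclic submodule $U\subseteq N$ of length 4. For $i=1,\dots,4$, choose a cyclic module $B_i$ of length $2i-1$ and a degree-zero map $\phi_i:B_i\to U$ whose image has length $i$. Put $B=\bigoplus B_i$.

For nonzero $v_1,\dots,v_4\in k^2$, let $f=(v_i\otimes\phi_i)_i:B\to N^2$. The map $\phi_l$ kills $a^{i-1}B_l\cap\ker a^i$ unless $l=i$. Hence
$$f(a^{i-1}B\cap\ker a^i)=kv_i\otimes\operatorname{soc}U .$$
Automorphisms of $B$ and $Z^2$ induce module automorphisms of $B$ and $N^2$ on cohomology. So the cross-ratio of these four coplanar lines is an invariant of the orbit. ∎

**Lemma 4.** *Let $\Omega_i=k[\epsilon_i]/\epsilon_i^2$ for $i=1,2$, with arbitrary degrees $|\epsilon_i|$. There are free graded $\Omega_i$-modules $V_i$ of rank two such that $\operatorname{Aut}V_1\times\operatorname{Aut}V_2$ has $|k|$ orbits on the graded linear isomorphisms $V_1\to V_2$.*

*Proof.* For $\lambda\in k^\times$, consider the graded band module
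$$k\langle\epsilon_1,\epsilon_2\rangle/(\epsilon_1^2,\ \epsilon_2^2,\ \epsilon_2\epsilon_1-\lambda\epsilon_1\epsilon_2).$$
These modules are pairwise non-isomorphic. Their restrictions $V_i$ to $\Omega_i$ are free of rank two and independent of $\lambda$. ∎

## 4. Two distant windows

Two morphisms with a common source, or a common target, are *comparable* if one factors through the other. The next proof places a long chain in one window and a branching in another. The resulting configuration is Kleiner's critical poset $(1,2,5)$.

**Proposition 5.** *Suppose an SMC has a finite-dimensional total Ext-algebra with top degree $m\ge2$. Suppose $\operatorname{Hom}^m(S,S')\ne0$ for members $S,S'$, with $S$ not exceptional.*

*Let $g_l:Y_l\to S'$ for $l=1,2$, with $Y_l\in\mathcal D^{\le0}$ and $Y_1$ indecomposable. Assume there is a nonzero map $Y_1\to Z[1]$ with $Z\in\mathcal D^{\le0}$ and $\operatorname{Hom}(Z,Y_2)=0$. Then $g_1$ and $g_2$ are comparable.*

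*Proof.* Suppose not. Put $F=\operatorname{Hom}(S,-)$ and $G=\operatorname{Hom}(-,S')$.

*The chain.* We construct nonzero maps $f_r:S\to X_r$, with $X_r\in\operatorname{thick}(S)\cap\mathcal D^{\ge0}$ indecomposable, that generate strictly decreasing subfunctors $F_r\subseteq F$. Start with $f_1=\mathrm{id}_S$.

Let $d\ge1$ be the top degree of $\operatorname{End}^*S$, and $n$ the top cohomological degree of $X_r$. A top class of $\operatorname{End}^*S$ lifts along a nonzero map $X_r\to S[-n]$, since the obstruction involves degrees above $d$. This gives a nonzero map $S[-n-d]\to X_r$, whose cone $X'$ lies in $\mathcal D^{\ge0}$.

The composite $S\to X_r\to X'$ is nonzero for degree reasons. The map $f_r$ does not factor through it, since otherwise $X_r\to X'$ would split. Projecting to a suitable indecomposable summand of $X'$ gives $f_{r+1}$.

Put $X=X_1\oplus\dots\oplus X_6$. On $F(X_r)$ choose a linear form that is $1$ on $f_r$ and zero on $F_{r+1}(X_r)$. These forms give a surjection $\phi:F(X)\to k^6$ carrying $F_1(X),\dots,F_6(X)$ onto a complete flag.

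*The branching.* Form the triangle $Z\to Y_3\xrightarrow{p}Y_1\to Z[1]$ and put $g_3=g_1p$. Let $G_l\subseteq G$ be generated by $g_l$. Then $G_3\subseteq G_1$, and
$$g_1\notin (G_2+G_3)(Y_1),\qquad g_2\notin G_1(Y_2),\qquad g_3\notin G_2(Y_3).$$
Indeed, if $g_1=g_2h+g_1ph'$, then $1-ph'$ is invertible, so $g_1$ factors through $g_2$. If $g_3=g_2h$, then $h=h'p$ because $\operatorname{Hom}(Z,Y_2)=0$. Then $g_1=g_2h'$, because $\operatorname{Hom}(Z[1],S')=0$.

Choose linear forms witnessing the three non-memberships, and put $Y=Y_1^2\oplus Y_2^3\oplus Y_3^2$. We obtain a surjection $\psi:G(Y)\to k^7$. It carries $G_3(Y)\subseteq G_1(Y)$ onto subspaces of dimensions $2$ and $4$, and $G_2(Y)$ onto a 3-dimensional complement of the latter.

*Joining them.* Each $\xi:X\to Y[m]$ defines a bilinear form
$$F(X)\times G(Y)\to\operatorname{Hom}^m(S,S')=k,\qquad(f,g)\mapsto g\xi f.$$
Every bilinear form arises in this way. To see this, note that the cone of $F(X)\otimes S\to X$ lies in $\mathcal D^{\ge0}$, the fibre of $Y\to G(Y)^*\otimes S'$ lies in $\mathcal D^{\le0}$, and $\operatorname{Hom}^{m+1}(\mathcal D^{\ge0},\mathcal D^{\le0})=0$.

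Take the forms $\langle\beta\psi g,\phi f\rangle$, for surjections $\beta:k^7\to(k^6)^*$. Their kernel in $F(X)$ is $\ker\phi$. Automorphisms preserve subfunctors, so the orbit of $\xi$ determines, up to isomorphism, the flagged space $k^6$ together with a 3-dimensional subspace and a $(2,4)$-flag in its dual.

As $\beta$ varies, the last two data fill an open subset of a variety of dimension $9+12=21$. The stabiliser of the complete flag has dimension $20$ modulo scalars. So there are $|k|$ orbits. This contradicts Lemma 1, since $\operatorname{Hom}(Y[m],X[1])=0$. ∎

**Corollary 6.** *Suppose an SMC has a finite-dimensional Ext-algebra with top degree $m\ge2$, and $\operatorname{End}^mS\ne0$ for every member $S$.*

1. *Any two maps from a member $S$ to objects of $\mathcal D^{\le-1}$ are comparable.*
2. *If $f,g,h$ are composable homogeneous maps of positive degree between members, with $gf\ne0$ and $hg\ne0$, then $hgf\ne0$.*

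*Proof.* (1) Consider maps $Y_l\to S$ with $Y_l\in\mathcal D^{\le0}$ indecomposable. Number them so that both objects lie in $\mathcal D^{\ge-n}$ and $H^{-n}Y_1\ne0$. Take a simple subobject $S''\subseteq H^{-n}Y_1$. Its top class extends to a nonzero map $Y_1\to S''[n+m]$. So Proposition 5 applies with $Z=S''[n+m-1]$.

A map from a direct sum is then equivalent, under mutual factorisation, to one of its components. Hence all maps from $\mathcal D^{\le0}$ to $S$ are comparable. Apply this to the fibres of the two given maps.

(2) Write $S\xrightarrow fB\xrightarrow gC\xrightarrow hC'$ and suppose $hgf=0$. Lift $gf$ to $\ell:S\to\operatorname{fib}h$. For degree reasons $\operatorname{Hom}(\operatorname{fib}h,B)=0$, so (1) gives $\ell=qf$. The composite $B\xrightarrow q\operatorname{fib}h\to C$ is nonzero, hence is a nonzero multiple of $g$ by Lemma 2. Thus $hg=0$, a contradiction. ∎

## 5. One simple object

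**Proposition 7.** *If $S$ belongs to an SMC, then $E=\operatorname{End}^*S$ is $k$, $k[y]/y^2$ or $k[y]$, with $|y|\ge1$. In particular, $\operatorname{thick}S$ is standard.*

*Proof.* We work in $\operatorname{thick}S$. Suppose first that $E$ is finite-dimensional. By Lemma 2 we may assume its top degree is at least 2. Let $y\ne0$ have least positive degree. Corollary 6(1) gives $E^{>0}=Ey$, so $E=k[y]/y^r$. If $r\ge3$, the triple $y,y^{r-2},y$ contradicts Corollary 6(2).

Now let $E$ be infinite-dimensional. It is graded noetherian on both sides by Lemma 2. Let $\mathfrak n$ be its largest nilpotent graded ideal and put $R=E/\mathfrak n$. Each $\mathfrak n^i/\mathfrak n^{i+1}$ is finitely generated over $R$, so $R\ne k$.

*Step 1: $R$ is a domain.* Every nonzero graded right ideal $J\subseteq R$ contains a non-nilpotent homogeneous element, by the following argument of Utumi. Suppose not, and choose a homogeneous $0\ne b\in J$ with maximal left annihilator. For homogeneous $x$ with $bx\ne0$, the last nonzero power of $bx$ has the same left annihilator as $b$. Hence $bxb=0$. So $RbR$ is a nonzero nilpotent ideal, which is impossible. The same holds for left ideals.

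Fix a homogeneous non-nilpotent $t\in E$ of degree $e>0$. Since $\dim R^i\le1$, any two non-nilpotent homogeneous elements of positive degree have proportional powers. So every nonzero graded one-sided ideal of $R$ contains a power of $t$. If $bc=0$ with $b,c$ nonzero and homogeneous, then $Rb\cdot cR=0$ would contain a power of $t$. Thus $R$ is a domain.

The degrees occurring in $R$ form a submonoid of $\mathbb N$. Hence $R$, and therefore $E$, is finitely generated over $k[t]$ on either side.

*Step 2: $\mathfrak n$ is finite-dimensional.* Otherwise there is $z\in\mathfrak n$ of degree $m\ge2$ with $zt^j\ne0$ for all $j$. Choose $n$ with $ne>m+e$ and put
$$X=S\oplus S[-e]\oplus S[-2e],\quad Y'=S[m]\oplus S[m+e],\quad Y''=S[ne]\oplus S[ne+e].$$
Then $\operatorname{Hom}(X,Y'\oplus Y'')$ has dimension 12, and $\operatorname{Hom}(Y'',Y')=0$. Every composite $X\to Y'\to Y''$ vanishes, since its entries lie in $\mathfrak n\cap k[t]=0$. So the actions factor through $\operatorname{End}X$ and $\operatorname{End}Y'\times\operatorname{End}Y''$, each of dimension 6. This contradicts Lemma 1.

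*Step 3: $\mathfrak n=0$.* Let $0\neq z\in\mathfrak n$ have degree $m$, and form the triangle
$$S[m-1]\xrightarrow{\iota}K\xrightarrow pS\xrightarrow zS[m].$$
The object $K$ is indecomposable, and each of its automorphisms multiplies $p$ and $\iota$ by one and the same scalar.

Let $\tau$ be a high power of $t$, of degree $N$. By Step 2, $z\tau=\tau z=0$. So $\tau=p\sigma=\rho\iota$ for suitable homogeneous maps $\sigma,\rho$. The maps $f_\lambda=\sigma p+\lambda\iota\rho:K\to K[N]$ satisfy
$$pf_\lambda=\tau p,\qquad f_\lambda\iota=\lambda\,\iota\tau .$$
Both $\tau p$ and $\iota\tau$ are nonzero, since $\tau\notin\mathfrak n$. Thus $\lambda$ is an invariant of the orbit of $f_\lambda$. This contradicts Lemma 1 for $N\gg0$.

*Step 4.* Let $d$ be the greatest common divisor of the degrees occurring in the domain $E$. Suppose $E^d=0$. Then $X=S\oplus S[d]$ has $\dim\operatorname{End}X=2$, while $\dim\operatorname{Hom}(X,X[Nd])=4$ for $N\gg0$. This contradicts Lemma 1. So there is $0\ne y\in E^d$, and $E=k[y]$. ∎

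Write $S^\perp=\{Z:\operatorname{Hom}^*(S,Z)=0\}$.

**Corollary 8.** *Let $S$ be a member of an SMC that is not spherelike of degree $\ge2$. Then $S$ and $S^\perp$ generate $\mathcal D$, and $S^\perp$ has an SMC with one member fewer.*

*Proof.* By (S1), it suffices to show that the inclusion of $\operatorname{thick}S$ has a right adjoint. For this we need $\mathbf R\!\operatorname{Hom}(S,S')$ to be perfect over $\mathbf R\!\operatorname{End}S$ for every other member $S'$. If $\operatorname{End}^*S$ is $k$ or $k[y]$, this follows from Lemma 2.

Otherwise $S$ is spherelike of degree 1, so $\operatorname{thick}S\simeq\operatorname{nil}k[a]$ with $|a|=0$. The module $N$ representing $\mathbf R\!\operatorname{Hom}(-,S')$ has finite-dimensional socle and lies in degrees $m\ge1$. For such $m$, and $B\in\operatorname{thick}S$ in the heart, we have $\operatorname{Hom}(S'[m],B[1])=0$. Lemmas 1 and 3, applied to $Z=S'[m]$, give $a^3N=0$. So $N$ is finite-dimensional and belongs to $\operatorname{nil}k[a]$. ∎

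## 6. Semi-orthogonal pairs

**Proposition 9.** *Let $S_1,S_2$ be distinct non-exceptional members of an SMC. If $\operatorname{Hom}^*(S_2,S_1)=0$, then $\operatorname{Hom}^*(S_1,S_2)=0$.*

*Proof.* Suppose not. Whenever $\operatorname{End}^*S_i=k[y]$, replace $S_i$ by the cone of $y$. The space $\operatorname{Hom}^*(S_1,S_2)$ stays nonzero, since $y$ cannot act bijectively on a nonzero space that is bounded below. By Lemma 2 it is now finite-dimensional. Also $\mathcal B_i=\operatorname{thick}S_i\simeq\operatorname{nil}k[a_i]$ for both $i$.

By Lemmas 1 and 3, for $Z\in\mathcal B_2$ the functor $\operatorname{Hom}(-,Z)|_{\mathcal B_1}$ is represented by a finite-dimensional module killed by $a_1^3$. Dually, for $Z\in\mathcal B_1$ the functor $\operatorname{Hom}(Z,-)|_{\mathcal B_2}$ is represented by a finite-dimensional module killed by $a_2^3$.

Put $U_i=k[a_i]/a_i^6\in\mathcal B_i$. The algebra $\operatorname{End}^*U_i$ is generated by $a_i$ and the class $\epsilon_i$ of the self-extension $k[a_i]/a_i^{12}$. The relations are $a_i^6=\epsilon_i^2=0$ and $a_i\epsilon_i=\pm\epsilon_ia_i$. Put $\Omega_i=k[\epsilon_i]/\epsilon_i^2$.

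If $a_1^3N=0$, the two-term free resolutions give
$$\operatorname{Hom}^*(U_1,N)=H(N)\oplus H(N)\epsilon_1\cong H(N)\otimes\Omega_1 .$$
Here $H(N)\cong N$ is the space of module maps. It is also the space of all morphisms factoring through $U_1\to U_1/a_1^3U_1$, because the induced map on $\operatorname{Ext}^1(-,N)$ is multiplication by $a_1^3$. So the decomposition is natural for all derived morphisms between such modules $N$.

It follows that $\operatorname{Hom}^*(U_1,-)|_{\mathcal B_2}=H\otimes\Omega_1$ for a nonzero subfunctor $H$ stable under $a_1$. As a direct summand, $H$ is represented by a nonzero module killed by $a_2^3$. The dual computation gives $H(U_2)=\Omega_2\otimes K$, where $K\neq0$ is the image of $H(a_2^3U_2)$. Hence
$$\operatorname{Hom}^*(U_1,U_2)=\Omega_2\otimes K\otimes\Omega_1,$$
and $K$ is stable under the commuting nilpotent actions of $a_1$ and $a_2$.

Factor out a graded hyperplane of $K$ containing $a_2K+Ka_1$. This gives the quotient bimodule $\Omega_2\otimes\Omega_1$. Now take for $X$ a suitable sum of two shifts of $U_1$, and for $Y$ a suitable sum of two shifts of $U_2$. Then $\operatorname{Hom}(X,Y)$ has as a quotient the space of graded linear maps $V_1\to V_2$ of Lemma 4, with the groups acting $\Omega_i$-linearly. This contradicts Lemma 1. ∎

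## 7. Finding an exceptional object

**Proposition 10.** *If no SMC of $\mathcal D$ contains an exceptional object, then $\mathcal D$ is a product of categories of rank one.*

*Proof.* We use induction on the rank. Suppose some member $S$ of some SMC is not spherelike of degree $\ge2$. By Corollary 8 and (S2), the induction hypothesis applies to $S^\perp$. So $S^\perp$ has an SMC of mutually orthogonal objects. Adjoin a shift of $S$ by (S2) and apply Proposition 9.

We may therefore assume that all members of all SMCs are spherelike of degree $\ge2$. Call $\{S_1,S_2\}$ an *edge* if these objects are not mutually orthogonal and, up to individual shifts, are distinct members of an SMC. We must show that there are no edges.

Write $\operatorname{End}^*S_i=k[y_i]/y_i^2$, $d_i=|y_i|$, and $h(X,Y)=\dim\operatorname{Hom}^*(X,Y)$. Every edge has three properties.

**(E1)** Both $h(S_1,S_2)$ and $h(S_2,S_1)$ are finite and positive, by Lemma 2 and Proposition 9.

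**(E2)** If $0\ne u\in\operatorname{Hom}^*(S_1,S_2)$ has least degree, then $\operatorname{fib}u$ forms an edge with each of $S_1$ and $S_2$. To see this, iterate (S3) at $S_2$, or its dual at $S_1$.

**(E3)** The space $\operatorname{End}^*(\operatorname{fib}u)$ is computed by a spectral sequence with first page
$$\operatorname{Hom}^*(S_2,S_1)\to\operatorname{End}^*S_1\oplus\operatorname{End}^*S_2\to\operatorname{Hom}^*(S_1,S_2).$$
The maps are compositions with $u$, up to sign. There are no further differentials if the first map is injective or the second is surjective.

*Step 1: one of the two numbers in (E1) equals 1.* Shift so that $S_1,S_2$ is an SMC of the category it generates. Number them so that a class of top degree ends in $S_2$.

Let $v'\in\operatorname{Hom}^*(S_2,S_1)$ be nonzero of largest degree $b$, and suppose $v\neq0$ has smaller degree. Since $y_1v'=0$, the map $y_1$ extends to a nonzero map $\operatorname{fib}v'\to S_1[b-1+d_1]$. Apply Proposition 5 with
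$$Y_1=\operatorname{fib}v',\qquad Y_2=\operatorname{fib}v,\qquad Z=S_1[b-2+d_1].$$
It shows that $v'$ is a multiple of $y_1v$. This holds for every such $v$, so $v,y_1v$ is a basis. Then $h(\operatorname{fib}v,S_1)=0$, contradicting (E1) and (E2).

From now on, number each edge so that $\operatorname{Hom}^*(S_2,S_1)=kv$.

*Step 2: $h(S_1,S_2)$ is 1 or 3.* Consider
$$\theta:\operatorname{Hom}^*(S_1,S_2)\to ky_1\oplus ky_2,\qquad x\mapsto(vx,xv).$$
Property (E3) for $v$ gives
$$2=\dim\operatorname{End}^*(\operatorname{fib}v)=1+\dim\ker\theta+\dim\operatorname{coker}\theta.$$
So either $h(S_1,S_2)=1$, or $h(S_1,S_2)=3$ and $\theta$ is surjective.

Let $u$ be as in (E2) and put $U=\operatorname{fib}u$. The long exact sequences show that
$$vu=0\Rightarrow h(U,S_1)=3,\qquad uv=0\Rightarrow h(S_2,U)=3.\tag{1}$$
When $h(S_1,S_2)=3$, they also show that
$$uy_1=0\Rightarrow h(S_1,U)=3,\qquad y_2u=0\Rightarrow h(U,S_2)=3.\tag{2}$$

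*Step 3: the value 3 does not occur.* Otherwise choose such an edge with $d_1+d_2$ minimal. Take homogeneous $u_1,u_2$ with $\theta(u_1)=(y_1,0)$ and $\theta(u_2)=(0,y_2)$. They are independent, so $d_1\ne d_2$ by Lemma 2. Passing to the opposite category if necessary, assume $d_1>d_2$.

Since $0<|u|+|v|\le d_2<d_1$, we have $vu=0$. By (1) and Step 1, $h(S_1,U)=1$. By (2), $uvu_1=uy_1\ne0$. Hence $uv$ is a nonzero multiple of $y_2$, and $y_2u=0$. By (2) again, $h(U,S_2)=3$.

In (E3) for $u$, the first map is now injective. The cokernel of the second is spanned by $u_1$, which has degree $|u|+d_1-d_2$. So $U$ is spherelike of degree $1+d_1-d_2<d_1$. The edge $\{U,S_2\}$ contradicts minimality.

*Step 4.* Every edge therefore has both numbers equal to 1. By (1), $uv\ne0$ and $vu\ne0$. So $d_1=d_2=|u|+|v|$ is the top degree for the pair, and $vuv=0$. This contradicts Corollary 6(2). ∎

## 8. Adding an exceptional object

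For an arrow $\alpha:s\to t$ of a line or cycle, let $K_\alpha$ be the kernel of the corresponding surjection $I_t\to I_s$ of injective representations. Up to shift, $\mathbf R\!\operatorname{Hom}(Y,K_\alpha)$ is dual to the cone of $Y_s\to Y_t$.

We recall three consequences of Happel's description of Dynkin derived categories [H].

- Every indecomposable lies on a slice, so it is projective for some orientation.
- In type $A_n$, call an indecomposable a *boundary object* if it corresponds to an end vertex. For $n\geq2$ these are the shifts of the $K_\alpha$ and of the two injectives at the end vertices.
- Two boundary objects that are not shifts of one another are, up to shifts, the two ends of a slice.

**Proposition 11.** *Suppose $\mathcal D$ is connected and has an SMC with an exceptional member $X$. If $\mathcal B=X^\perp$ is a product of standard categories, then $\mathcal D$ is standard.*

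*Proof.* Let $Q$ be the disjoint union of the quivers of the factors of $\mathcal B$. By Lemma 2, $\mathbf R\!\operatorname{Hom}(-,X)|_{\mathcal B}$ has finite-dimensional total cohomology on each object. By (H1)–(H3), it is represented by a graded representation
$$M=M_1\oplus\dots\oplus M_r$$
with indecomposable summands. A summand on a cycle is the push-down of an interval module, which can be infinite only in type (IV).

Let $\Lambda$ be the one-point extension of $kQ$ by $M$, with new vertex $x$. It is a graded algebra with zero differential. By Corollary 8, $\mathcal D$ is glued from $\mathcal B$ and $X$ along $M$. Hence
$$\mathcal D\simeq\operatorname{thick}(\mathcal B,P_x)\subseteq\operatorname{per}\Lambda .$$

*Step 1: the covering.* Form a connected graph $\Gamma$ from $Q$ by adding $x$ and, for each $l$, an edge from $x$ to a chosen socle position of $M_l$. Put $\Pi=\pi_1(\Gamma)$. The universal covering tree $\tilde\Gamma$ consists of lifts of $x$ joined to *blocks*, which are copies of the Dynkin components and lines covering the cycles.

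Each lift of the $l$-th new edge determines an indecomposable lift of $M_l$ on the adjacent block. Form the one-point extension at every lift of $x$ by the sum of its $r$ modules. This gives a graded category $\tilde\Lambda$ with a free $\Pi$-action and orbit category $\Lambda$. The induction functor $\pi:\operatorname{per}\tilde\Lambda\to\operatorname{per}\Lambda$ satisfies
$$\operatorname{Hom}(\pi Y,\pi Z)=\bigoplus_{g\in\Pi}\operatorname{Hom}(Y,gZ).\tag{3}$$

For a vertex $v$ of a block of type (IV), let $E_v$ be the simple of that block at $v$, induced to $\operatorname{per}\tilde\Lambda$. For all other vertices, put $E_v=P_v$. Then $\pi E_v\in\mathcal D$.

A *window* is a finite subtree $T\subseteq\tilde\Gamma$ that contains every Dynkin block it meets, and contains the support of the module attached to each of its new edges whenever that support is finite. Every finite set of vertices lies in a window. Put
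$$\mathcal P(T)=\operatorname{thick}(E_v:v\in T).$$
In a suitable order the $E_v$ form an exceptional collection, so they give a basis of $K_0\mathcal P(T)$.

*Step 2: each $\mathcal P(T)$ is the derived category of a connected Dynkin quiver.* We use induction on the number of lifts of $x$ in $T$. The claim is clear if there are none.

Removing a lift $\tilde x$ leaves windows with mutually orthogonal categories, which are Dynkin by induction. On each of them, $\mathbf R\!\operatorname{Hom}(-,P_{\tilde x})$ vanishes on all generators outside one block. On that block it is represented by the restriction of the lifted $M_l$, which is indecomposable. So on each of these Dynkin categories it is represented by an indecomposable object.

Choose slices through these objects. Together with $P_{\tilde x}$ they form a tilting object $P$ of $\mathcal P(T)$. Its endomorphism algebra is the path algebra of the tree obtained by joining $\tilde x$ to those objects.

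If this tree is not Dynkin, it has $|k|$ non-isomorphic indecomposable representations $Z_\lambda$ of one dimension vector. They are cones of maps between two fixed projectives. By (3), $\pi Z_\lambda\cong\pi Z_\mu$ implies $Z_\lambda\cong gZ_\mu$ for some $g$. Such a $g$ satisfies $\operatorname{Hom}(P,gZ_\mu)\ne0$, and by (3) there are only finitely many of these for fixed $\mu$. So the $\pi Z_\lambda$ give $|k|$ cones in $\mathcal D$, a contradiction.

If $\Pi=1$, this shows that $\mathcal D$ has type (I). Assume from now on that the free group $\Pi$ is nontrivial, hence infinite.

*Step 3: every window has type $A$.* This is the doubling argument of [FX], with a lattice proof of their type $D$ obstruction.

Suppose $T$ is not of type $A$. Then no larger window is, since root subsystems of type $A$ systems have only type $A$ components. Enlarge $T$ to have at least nine vertices, so that it has type $D$. Choose $g$ with $T\cap gT=\emptyset$, and a window $T'\supseteq T\cup gT$. Then
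$$L=K_0\mathcal P(T')=K_0\mathcal P(T)\oplus K_0\mathcal P(gT)\oplus L'$$
as groups, and $L$ is a root lattice $D_n=\{z\in\mathbb Z^n:\sum z_i\text{ is even}\}$.

A subsystem of type $D$ contains a pair of roots $e_i\pm e_{i'}$. So the first summand contains some $2e_i$, and the second contains some $2e_j$. The first component of $e_i+e_j\in L$ must then be $e_i$. But $e_i\notin L$, a contradiction.

*Step 4: the summands of $M$.* Take a window consisting of one lift of $x$ and its $r$ adjacent blocks, with the lines cut to long segments. The tree constructed in Step 2 must be a line. Therefore:

- $r\le2$;
- every Dynkin factor has type $A$, and the summands on it are boundary objects;
- every summand on a cycle is a shift of some $K_\alpha$.

For the last point, a finite interval away from the ends of a segment is a boundary object only if it is a $K_\alpha$. An infinite interval restricts to an injective at an interior vertex, which is not a boundary object.

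Moreover, two summands on the same factor are not shifts of one another, unless that factor is $A_1$. Otherwise two lifts of $x$ would attach to the same end of a slice with at least two vertices, giving type $D$.

Every factor carries a summand, since $\mathcal D$ is connected. Three cases remain.

*Case (a): no summand lies on a cycle.* Since $\Pi\ne1$, the category $\mathcal B$ has type $A_n$ and $r=2$. Choose a slice whose ends are shifts of $M_1$ and $M_2$. This identifies $\mathcal D$ with $\operatorname{per}kQ'$ for a non-oriented graded cycle $Q'$. If $w=0$, shifting the projectives makes $Q'$ an ungraded Euclidean quiver, which violates our standing assumption. So $\mathcal D$ has type (II).

*Case (b): two summands lie on cycles.* Up to shifts, $M_1=K_{\alpha_1}$ and $M_2=K_{\alpha_2}$, with $\alpha_1\ne\alpha_2$. Put $H_l=\operatorname{Hom}^*(-,M_l)$.

Let $Y_l\in\mathcal B$ be a graded representation of the cycle containing $\alpha_l$ that is one-dimensional at every vertex, with $\alpha_l$ zero and the other arrows bijective. Then $\dim H_l(Y_l)=2$, and $H_l(Y_{l'})=0$ for $l'\ne l$. The algebra $\operatorname{End}^*Y_l$ is local. So its image in $\operatorname{End}_kH_l(Y_l)$ lies in some $\Omega_l=k\oplus k\epsilon_l$, with $\epsilon_l\ne0$ homogeneous of square zero.

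Let $B$ be a sum of two shifts of $Y_1$ and two shifts of $Y_2$, chosen so that $H_l(B)$ is the module $V_l$ of Lemma 4. Let $V$ be a graded vector space with $V^*\cong V_1$. A map $B\to V\otimes X$ is a pair of graded linear maps $\phi_l:V^*\to V_l$. When both are bijective, the orbit of the pair determines the orbit of $\phi_2\phi_1^{-1}$ in Lemma 4. This contradicts Lemma 1.

*Case (c): exactly one summand lies on a cycle.* Then $\mathcal B=\mathcal B_0\times D^b(kA_m)$ with $m\ge0$. Up to shift, $M_1=K_\alpha$ for an arrow $\alpha:s\to t$ of the cycle of $\mathcal B_0$. If $m>0$, then $M_2$ is a boundary object.

Subdivide $\alpha$ as
$$s\to z_0\to\dots\to z_m\to t,$$
giving the first arrow degree $|\alpha|$ and the others degree 0. Let $\mathcal D^+$ be the standard category of the new cycle. It has the same type as $\mathcal B_0$.

Embed $\mathcal B_0$ fully faithfully in $\mathcal D^+$ as the representations on which the last $m+1$ of these arrows are bijective. The simples at $z_1,\dots,z_m$ generate a copy of $D^b(kA_m)$ orthogonal to $\mathcal B_0$ on both sides. Let $X'$ be the uniserial representation with composition factors at $z_0,\dots,z_m$. It is exceptional, it has no graded morphisms to these two subcategories, and together with them it generates $\mathcal D^+$.

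The functor $\mathbf R\!\operatorname{Hom}(-,X')$ is represented on $\mathcal B_0$ by a shift of $K_\alpha$, and on $D^b(kA_m)$ by the boundary object $\operatorname{rad}X'$. Shifts and the Auslander–Reiten translation act transitively on boundary objects. So the gluing data of $\mathcal D$ and $\mathcal D^+$ agree, and $\mathcal D\simeq\mathcal D^+$. ∎

## 9. Proofs of the theorems

**Proof of Theorem A.** The equivalence of (1) and (2) is essentially in [BPP]. The cohomology of a cone has bounded composition factors, which gives (1)⇒(2). Induction on the total length of the cohomology gives the converse. Clearly (2) implies (3).

For (3)⇒(4), use induction on the rank. Rank one is Proposition 7. In higher rank, Proposition 10 gives an SMC with an exceptional member $X$. By Corollary 8 and induction, $X^\perp$ is a product of standard categories. Now apply Proposition 11.

For (4)⇒(2), consider first types (I) and (II), and $\operatorname{nil}kQ$ for an oriented cycle of any degree. By Gabriel's theorem and (H2), there are finitely many objects with a given graded dimension vector. So these categories are cone finite.

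For an oriented cycle with $w\ne0$, every object of $\operatorname{per}kQ$ is a sum of shifts of indecomposable projectives and of cokernels of paths between them. The numbers $\dim\operatorname{Hom}^i(-,S_v)$ determine it up to finitely many choices, and they are subadditive on triangles. So $\operatorname{per}kQ$ is cone finite too.

These descriptions show that standard categories are Hom-finite and have countably many objects. Conversely, countability implies (3) when $k$ is uncountable.

It remains to find SMCs in the standard categories. In types (I) and (II), apply (S2) to the exceptional collection of projectives. In type (III), apply (S2) to one indecomposable projective, whose graded endomorphism algebra is $k[y]$ with $|y|=w>0$, and the simples at the other vertices. In type (IV), regrade so that all arrows have degree $\le0$ and take the simples. ∎

**Proof of Theorem B.** The category $\operatorname{pvd}A$ is Hom-finite and has the bounded heart $\operatorname{mod}H^0A$. We use the following form of Koszul duality (compare [F2]).

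> The assignment $P\mapsto h_P=\mathbf R\!\operatorname{Hom}(P,-)$ identifies $(\operatorname{per}A)^{\rm op}$ with the derived category of dg functors $\operatorname{pvd}A\to\operatorname{per}k$.

Here is a proof. On $\operatorname{pvd}A$ we have $h_P=\operatorname{hocolim}_n h_{\tau^{\ge-n}P}$. Hence
$$\mathbf R\!\operatorname{Hom}(h_P,F)=\operatorname{holim}_nF(\tau^{\ge-n}P).$$
Taking $F=h_{P'}$ gives full faithfulness. For $F\ne0$, choose a simple $S_i$ and a nonzero class in $H^mF(S_i)$, with $m$ maximal over all simples. Let $P_i$ be the corresponding summand of $A$. By maximality of $m$, the class lifts through the tower $\cdots\to\tau^{\ge-1}P_i\to\tau^{\ge0}P_i\to S_i$. This gives a map $h_{P_i}[-m]\to F$ whose cone has smaller $\sum_j\dim H^*F(S_j)$. Induction gives essential surjectivity.

(1)⇒(3). By this duality $\operatorname{pvd}A$ is connected, so it is standard by Theorem A. In types (I)–(III), the duality gives $\operatorname{per}A\simeq\operatorname{pvd}kQ$. In types (I) and (II), this equals $\operatorname{per}kQ$.

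In type (III), it equals $\operatorname{nil}kQ$. The Ext-algebra of the $n$ simples is an oriented cycle with radical square zero, of degree $n-w<n$. Its higher products vanish because they preserve path length. This gives the last family in the theorem.

In type (IV) with $w<0$, regrade $kQ$ to be connective. It is locally finite and $\operatorname{nil}kQ=\operatorname{pvd}kQ$, so the duality gives $\operatorname{per}A\simeq\operatorname{per}kQ$. Type (IV) with $w=0$ cannot occur. An infinite uniserial module would give, after $k$-duality, a functor with infinite-dimensional endomorphism ring, whereas $\operatorname{per}A$ is Hom-finite.

(3)⇒(2). The perfect categories of the listed algebras are $\operatorname{per}kQ$ in the first family, and $\operatorname{nil}kQ'$ for an oriented cycle $Q'$ in the second. All were shown to be cone finite in the proof of Theorem A.

(2)⇒(1). Let $X,Y\in\operatorname{pvd}A$ lie in degrees $\ge-n$. Choose maps $P\to X$ and $P'\to Y$ from perfect objects, with cones in degrees $\le-n-3$. Choose the second cone so far down that it receives no nonzero map from $P$. Then every $f:X\to Y$ lifts to some $\tilde f:P\to P'$, and
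$$\operatorname{cone}f\cong\tau^{\ge-n-1}\operatorname{cone}\tilde f .$$
So $\operatorname{pvd}A$ is cone finite, and hence discrete. ∎
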